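\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\CI{C^\infty}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\Vf{\mathcal{V}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cD{\mathcal{D}}
\newcommand\cS{\mathcal{S}}
\newcommand\dv{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Scattering on quasi-asymptotically conic manifolds]
{Positive commutators and asymptotic completeness on quasi-asymptotically conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
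Vasy and Wunsch proved a low energy Mourre estimate on manifolds with smooth conic ends. We develop spectral and scattering theory on quasi-asymptotically conic (QAC) manifolds, whose cone at infinity has singular strata of arbitrary depth and of codimension at least three. The low energy estimate holds for every smooth QAC metric. For a class of metrics containing all exact Ricci-flat ones, hence generic Nakajima quiver varieties and the Hilbert schemes of points on $\mathbb{C}^2$, we prove that the Laplacian has no eigenvalues and purely absolutely continuous spectrum, that
$$
\sup_{|z|\leq\Lambda,\ \Im z\neq0}\|r^{-1}(\Delta-z)^{-1}r^{-1}\|<\infty
$$
for every $\Lambda$, and that asymptotic completeness holds: every state scatters into the regular part of the cone. The energy of every wave leaves the unbounded region where the singularities are resolved. No assumption is made on the geodesic flow.
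\end{abstract}

\maketitle

\section{Introduction}
This paper starts from the low energy commutator estimate
\begin{equation}\label{eq:VW}
\chi_I(H^2\Delta)\frac i2[H^2\Delta,A]\chi_I(H^2\Delta)\geq C\chi_I(H^2\Delta),\qquad H\gg1,
\end{equation}
in which $\Delta\geq0$ is the Laplacian, $\chi_I$ is the indicator function of a compact interval in $(0,\infty)$, and $A$ generates dilations near infinity. Bony and H\"afner \cite{BH} proved it on asymptotically Euclidean spaces. Vasy and Wunsch \cite{VW} proved it on all scattering manifolds of dimension at least three, and suggested that their method should lead to energy decay in other asymptotic geometries. We take up the case in which the cone at infinity is \emph{singular}, and carry the analysis from \eqref{eq:VW} to a complete scattering theory.

The spaces in question are the quasi-asymptotically conic (QAC) manifolds of Degeratu and Mazzeo \cite{DM}, which generalize the QALE manifolds of Joyce \cite{Joyce}. Among them are the Hilbert schemes of points on $\mathbb{C}^2$ \cite{Carron} and generic Nakajima quiver varieties \cite{DR}. Along a singular stratum of its cone, such a manifold $M$ resembles $\RR^m\times Z$, where the \emph{fiber} $Z$ is itself QAC. Besides the radius $r$ there is a weight $w$, $1\leq w\leq r$, measuring the distance to the singular set of the cone. The regions $\{w\leq R\}$ are unbounded. The curvature need not decay in them, and they carry topology and trapped geodesics out to infinity. The main question is whether they can hold or guide a wave.

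We assume that $M$ and its fibers have dimension at least three. We first prove \eqref{eq:VW} for every QAC metric (Theorem~\ref{thm:low}). The main results concern metrics \emph{of gradient type}: the dilation field is a gradient on $M$ and on each product model $\RR^m\times Z$. We show that every exact Ricci-flat metric has this property (Theorem~\ref{thm:Ricci}). For metrics of gradient type $\Delta$ has no eigenvalues, and given $\Lambda,\ep>0$,
\begin{equation}\label{eq:Mourre}
\chi_I(\Delta)\frac i2[\Delta,A]\chi_I(\Delta)\geq(1-\ep)\,\Delta\,\chi_I(\Delta)
\end{equation}
for all sufficiently short intervals $I\subset[0,\Lambda]$, including those containing $0$. It follows that
\begin{equation}\label{eq:LAP}
\sup_{|z|\leq\Lambda,\ \Im z\neq0}\|r^{-1}(\Delta-z)^{-1}r^{-1}\|<\infty,
\end{equation}
so the spectrum is purely absolutely continuous (Theorem~\ref{thm:main}). We then prove asymptotic completeness, with the regular part of the cone as the only channel (Theorem~\ref{thm:AC}). In particular no wave is guided along a stratum. Finally, every finite energy solution of the wave equation satisfies $\|w^{-1}(\pa_tu,du)\|\to0$ (Theorem~\ref{thm:wave}).\footnote{Our metrics have smooth expansions at infinity, as the quiver varieties do. We have not verified this regularity for the Calabi--Yau metrics constructed in \cite{Joyce,CDR}. Since trapping is allowed, we make no claim on the dependence of \eqref{eq:LAP} on $\Lambda$.}

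For smooth cones, scattering theory goes back to Melrose \cite{Melrose}, and the low energy bound in \eqref{eq:LAP} is due to Bouclet and Royer \cite{BR}. The intrinsic theories of Donnelly \cite{Donnelly} and of Ito and Skibsted \cite{IS} need a function that is strictly convex near infinity, which closed geodesics along the strata rule out. On QAC manifolds there is a Fredholm theory at zero energy \cite{DM}, and Kottke and Rochon \cite{KR} describe the resolvent as zero is approached from outside the spectrum. We know of no earlier limiting absorption principle or completeness theorem for these spaces. Mourre theory for the related geometry of cylindrical ends with a corner was developed by Cano Garc\'ia \cite{Cano}.

The problem resembles the quantum $N$-body problem, and we borrow from that subject the induction over subsystems \cite{PSS} and the decay argument of Froese and Herbst \cite{FH}. The difference is that the ``interactions'' are large, of second order, and change the topology. Even on $\RR^n$, Vasy's theorem on the absence of positive eigenvalues for second order many-body operators \cite{Vasy} assumes the second order terms to be small. We replace smallness by a weight which is convex up to a short range error. It is obtained from Graf's construction \cite{Graf}, using tubes whose widths are widely separated powers of $r$; slowly growing tubes of this sort were used by Derezi\'nski \cite{Der}. For completeness we use the comparison dynamics of \cite{IS}, with a logarithmic correction, together with a pseudoconformal law in the spirit of \cite{GV,TY}.

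Section~\ref{sec:geom} sets up the geometry. In Sections~\ref{sec:Poincare} and \ref{sec:low} we prove a Poincar\'e inequality and follow \cite{VW} to obtain the low energy results. Section~\ref{sec:strata} shows that approximate eigenfunctions cannot concentrate on the strata, and Section~\ref{sec:eig} excludes eigenvalues. Ricci-flat metrics are treated in Section~\ref{sec:Ricci}, and the time evolution in Section~\ref{sec:wave}.

\section{Quasi-asymptotically conic geometry}\label{sec:geom}
We use the description of QAC manifolds by fibered corners; see \cite[\S1]{CDR} and \cite[\S1]{KR}. Let $X$ be a compact connected $n$-manifold with corners, with $\pa X\neq\emptyset$ and interior $M$. Its boundary hypersurfaces, or \emph{faces}, $\pa_aX$ are indexed by a partially ordered set, and two faces meet exactly when they are comparable. Each face carries a fibration $\pi_a:\pa_aX\to S_a$, which is the identity if $a$ is maximal. Fix compatible defining functions $x_a\leq1$ and put
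$$
r=\prod_a x_a^{-1},\qquad r_a=\prod_{b>a}x_b^{-1},\qquad w=\prod_{a\text{ maximal}}x_a^{-1}.
$$
Near a point lying on exactly the faces $a_1<\dots<a_k$ there are coordinates $(x_1,y_1,\dots,x_k,y_k,z)$ in which $x_i$ defines $\pa_{a_i}X$, $r=(x_1\cdots x_k)^{-1}$, and $\pi_{a_i}$ is the projection to $(x_1,y_1,\dots,x_{i-1},y_{i-1},y_i)$. If $a_k$ is maximal there is no variable $z$.

Let $\Vf$ consist of the smooth vector fields $V$ on $X$ which are tangent to the fibers of every $\pi_a$ and satisfy $Vr\in\CI(X)$. With $\rho_i=(x_i\cdots x_k)^{-1}$, a local basis is
\begin{equation}\label{eq:frame}
\pa_{\rho_i}=\rho_i^{-1}(x_{i-1}\pa_{x_{i-1}}-x_i\pa_{x_i}),\qquad \rho_i^{-1}\pa_{y_i},\qquad \pa_z,
\end{equation}
where the term $x_0\pa_{x_0}$ is absent. We call a tensor \emph{smooth} if its coefficients in these frames are smooth up to $\pa X$. A \emph{QAC metric} $g$ is a smooth metric, positive definite in these frames up to $\pa X$. It is complete, with bounded geometry and Euclidean volume growth. By \eqref{eq:frame}, elements of $w\Vf$ are smooth vector fields on $X$ tangent to all faces, and $[\Vf,\Vf]\subset w^{-1}\Vf$. Hence $dr$, $dw$ and $d\log x_a$ are smooth, and $\nabla^k(w^{-l}T)=O(w^{-k-l})$ for smooth $T$. Unlabelled norms are $L^2$ norms, and $\simeq$ denotes two-sided bounds.

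By a \emph{fiber} $Z$ we mean the interior of a component of a fiber of $\pi_a$, with $a$ not maximal. It is a noncompact QAC manifold with weights comparable to $r_a$ and $w$, and its own fibers are fibers of $X$. Throughout the paper we assume that
\begin{equation}\label{eq:dim}
n\geq3,\qquad \dim Z\geq3\ \text{ for every fiber }Z.
\end{equation}

A \emph{dilation field} is a real smooth vector field $Y$ on $X$, tangent to the fibers of every $\pi_a$, with $Yr-r\in\CI(X)$. Equivalently, it agrees locally, modulo $\Vf$, with $\sum\rho_i\pa_{\rho_i}=-x_k\pa_{x_k}$. Dilation fields exist, by a partition of unity, and restrict to dilation fields $Y_Z$ on the fibers. The flows of $Y$ and of elements of $\Vf$ are smooth on $X$ and preserve the class of smooth tensors. The local form shows that $r^{-1}Y\in\Vf$, that $Yw=w+O(1)$, and that
\begin{equation}\label{eq:Lie}
w(\cL_YT-pT)\ \text{ is smooth for each smooth covariant $p$-tensor }T.
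\end{equation}
In particular, $B=\frac12\cL_Yg$ satisfies
\begin{equation}\label{eq:B}
\nabla^k(B-g)=O(w^{-1-k}),\qquad d\dv Y=O(w^{-2}).
\end{equation}

We next describe the models. A compact subset $K$ of a fiber $Z$ has a neighborhood in $X$ with coordinates as above, where $z$ ranges over an open subset of $Z=\{x=y=0\}$. Put $\eta=(\rho_i,\rho_iy_i)_{i\leq k}\in\RR^m$. Then $(d\eta,dz)$ is a smooth coframe. Freezing the coefficients of a smooth tensor $T$ at $Z$ gives a translation invariant tensor $\hat T$ on $\RR^m\times Z$. The difference $T-\hat T$, with any fixed number of $(\eta,z)$-derivatives, is as small as we wish on a small neighborhood of $K$ in $X$. Writing $Y=\eta\pa_\eta+W$ with $W\in\Vf$, set $\hat Y=\eta\pa_\eta+\hat W$. Freezing commutes with covariant differentiation and takes $\cL_YT$ to $\cL_{\hat Y}\hat T$.

We call the model a \emph{product} if $\hat g=|d\eta|^2+g_Z$ after a substitution $\eta\mapsto L\eta+\psi(z)$ with $L$ linear. In that case we always make this substitution, after which
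\begin{equation}\label{eq:Yhat}
\hat Y=\eta\pa_\eta+\sum W^\alpha(z)\pa_{\eta_\alpha}+Y_Z.
\end{equation}
The next two notions are defined by induction on the dimension.

\begin{Def}\label{def:grad}
A QAC metric is \emph{exact} if some dilation field is a gradient, all models are products, and all $g_Z$ are exact. It is \emph{of gradient type}, with \emph{potential} $f\in\CI(M)$, if $Y=\nabla f$ is a dilation field, all models are products, and on each of them the $W^\alpha$ are constant and $Y_Z=\nabla f_Z$, where $g_Z$ is of gradient type with potential $f_Z$.
\end{Def}

To compare with \cite{KR,DR}, suppose that near every face $g$ has the form $dr^2+r^2\pi_a^*g_{S_a}+g_Z+O(x_a)$, and likewise for the fibers. Then the models are products. For any dilation field $Y$, the smooth field $\nabla r-r^{-1}Y$ vanishes on every face, so $r\nabla r-Y\in\Vf$, and $g$ is exact in our sense. A scattering metric has no fibers and is of gradient type. Being of gradient type is unaffected by changing $(M,g)$ on a compact set, or by changing $g$ by $r^{-2}$ times a smooth tensor.

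\begin{lemma}\label{lemma:eikonal}
Let $f$ be a potential and $q=|Y|^2-2f$. Then $dq=2(B-g)Y$ is smooth, and $q$, $Yq$, $Y^2q$ are $O(r)$. After adding a constant, $f\simeq r^2$ and $f\geq1$.
\end{lemma}

\begin{proof}
Here $B=\nabla^2f$, which gives the formula for $dq$. The smooth field $r^{-1}Y$ is nonzero on $\pa X$, and it freezes to a constant vector in $\RR^m$. Since $\hat B=|d\eta|^2+\nabla^2f_Z$, the smooth form $(B-g)(r^{-1}Y)$ vanishes on all fibers. By \eqref{eq:B} it vanishes on the maximal faces too, so it is $r^{-1}$ times a smooth form. Thus $dq$ is smooth and $Yq\in r\CI(X)$. The other claims follow by integrating $Yq$ and $Yf=|Y|^2$ along the flow.
\end{proof}

\section{A Poincar\'e inequality and weighted estimates}\label{sec:Poincare}
In this section and the next, $g$ is any QAC metric. The role of the boundary defining function in \cite{VW} is played by $w^{-1}$.

\begin{prop}\label{prop:Hardy}
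For $u\in H^1(M)$ we have $\|w^{-1}u\|\leq C\|du\|$.
\end{prop}

\begin{proof}
Call $p\in X$ good if it has a neighborhood $O$ with $\|w^{-1}u\|_{L^2(O)}\lesssim\|du\|$ for all $u\in\CI_c(M)$. By compactness it suffices to show that all points are good. We use induction on the number $j$ of non-maximal faces through $p$.

Suppose first that $p$ lies on a maximal face, so that $k=j+1$ and $w\simeq\rho_k$. Let $\nu=1+\dim y_k$. This is $n$ if $k=1$ and the dimension of a fiber otherwise, so $\nu\geq3$. Up to bounded factors, the volume form depends on $\rho_k$ through $\rho_k^{\nu-1}d\rho_k$. For $h$ vanishing at large $\rho$, integration by parts gives
$$
\int_{\rho_0}^\infty|h|^2\rho^{\nu-3}\,d\rho\leq\frac4{(\nu-2)^2}\int_{\rho_0}^\infty|h'|^2\rho^{\nu-1}\,d\rho,
$$
the boundary term having a favorable sign. Apply this in $\rho_k$, with $y$ and $\rho_1,\dots,\rho_{k-1}$ fixed. If $k=1$ take $h=u$. If $k>1$ take $h=\chi(x_{k-1})u$, where $\chi$ has small support and equals $1$ near $0$. As $x_{k-1}=\rho_k/\rho_{k-1}$, the derivative of the cutoff is $O(w^{-1})$. Within the chart it is supported on a compact set of points lying on fewer than $j$ non-maximal faces, and these are good. Hence $p$ is good.

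Any other $p$ lies in a fiber $Z$, or in $Z=M$ if $j=0$. The closure of $Z$ contains a point on a maximal face with the same $j$, so $Z$ contains good points. The flow $\Psi_t$ of an element of $\Vf$ preserves $g$ and $w$ up to bounded factors, and $\|u\circ\Psi_t-u\|\leq C_t\|du\|$. Since $w\geq1$, it maps good points to good points. These flows act transitively on $Z$, so $p$ is good.
\end{proof}

We now argue as in \cite[\S4]{VW}. For $u\in H^2(M)$ and $0<s<1/2$,
$$
\|d(w^{-s}u)\|^2=\Re\ang{\Delta u,w^{-2s}u}+\|u\,d(w^{-s})\|^2.
$$
By Proposition~\ref{prop:Hardy} the last term is at most $Cs^2\|d(w^{-s}u)\|^2$, and we fix $s$ small enough to absorb it. The same proposition and H\"older's inequality then give
$$
\|w^{-s}du\|^2+\|w^{-1-s}u\|^2\lesssim\|\Delta u\|\,\|du\|^{2s}\|u\|^{1-2s}.
$$
If $u$ has spectral support in $[\mu/2,\mu]$, the right side is $O(\mu^s)\|du\|^2$. Write
$$
Qu=(w^{-1}du,\ w^{-2}u).
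$$
Summing over dyadic $\mu$, we obtain:

\begin{cor}\label{cor:low}
If $u=\chi_{[0,\delta]}(\Delta)u$, then $\|Qu\|\leq C\delta^{s/2}\|du\|$.
\end{cor}

\section{The low frequency Mourre estimate}\label{sec:low}
Let $Y$ be a dilation field with flow $\Phi_s$, and put
$$
D=Y+\tfrac12\dv Y,\qquad A=-iD.
$$
Thus $e^{sD}=e^{isA}$ is the unitary pull-back by $\Phi_s$. Integration by parts gives, for any real vector field $Y$ and $u\in\CI_c(M)$,
\begin{equation}\label{eq:comm}
\ang{i[\Delta,A]u,u}=2\Re\ang{\Delta u,Du}=2\ang{B\,du,du}+\Re\ang{du,u\,d\dv Y}.
\end{equation}
The last expression defines the commutator as a form on $H^1(M)$, and by \eqref{eq:B},
\begin{equation}\label{eq:commerr}
\Big|\ang{\tfrac i2[\Delta,A]u,u}-\|du\|^2\Big|\leq C\|du\|\,\|Qu\|.
\end{equation}

\begin{prop}\label{prop:LAP}
Suppose that, for some $\delta>0$, \eqref{eq:Mourre} holds with $\ep=1/2$ for all intervals $I\subset[0,2\Lambda]$ of length at most $\delta$. Then \eqref{eq:LAP} holds.
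\end{prop}

\begin{proof}
We use Mourre's theorem \cite{Mourre}, \cite[Chapter~7]{ABG} in the following form. Let $P\geq0$, let $s\mapsto e^{-isA}(1+P)^{-1}e^{isA}$ be $C^2$ in norm, and let $\chi_I(P)i[P,A]\chi_I(P)\geq c\chi_I(P)$, with $c>0$ and $I$ a bounded open interval. Then $\ang A^{-1}(P-\zeta)^{-1}\ang A^{-1}$ is bounded for nonreal $\zeta$ with $\Re\zeta$ in a compact set $I'\subset I$. The bound depends only on $c$, $I$, $I'$ and the norms of the two derivatives.

Take $H=|z|^{-1/2}$, $P=H^2\Delta$ and $\zeta=H^2z$, so $|\zeta|=1$. We have
$$
\|d\,e^{sD}u\|^2=\int|du+u\beta_s|^2_{\Phi_{-s}^*g}\,dg,\qquad
\beta_s=\frac12\int_0^s\Phi_{-\sigma}^*(d\dv Y)\,d\sigma.
$$
For bounded $s$, the $s$-derivatives of $\Phi_{-s}^*g$ are bounded and those of $\beta_s$ are $O(w^{-1})$. By Proposition~\ref{prop:Hardy}, the form $\|d\,e^{sD}u\|^2$ and all its $s$-derivatives are therefore $O(\|du\|^2)$. This gives the regularity hypothesis uniformly in $H$. The positivity hypothesis holds on a fixed neighborhood of $1$, and the rest of the unit circle stays away from the spectrum. Hence $\ang A^{-1}(P-\zeta)^{-1}\ang A^{-1}$ is uniformly bounded.

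Let $R_1=(1+P)^{-1}$ and $u=R_1r^{-1}h$ with $\|h\|=1$. Pairing the equation for $u$ with $u$ and using $r\geq w$ gives $\|u\|\lesssim H^{-1}$ and $\|r^{-1}u\|\lesssim\|du\|\lesssim H^{-2}$. Pairing with $r^2u$, after truncating $r$, gives
$$
\|ru\|^2+H^2\|d(ru)\|^2=\Re\ang{h,ru}+H^2\|u\,dr\|^2\leq\|ru\|+C.
$$
Thus $\|r\,du\|\lesssim H^{-1}$, and so $\|\ang AR_1r^{-1}\|\lesssim H^{-1}$. Now \eqref{eq:LAP} follows from
$$
(\Delta-z)^{-1}=H^2\big(R_1+(1+\zeta)R_1^2+(1+\zeta)^2R_1(P-\zeta)^{-1}R_1\big).
$$
\end{proof}

Corollary~\ref{cor:low}, \eqref{eq:commerr} and Proposition~\ref{prop:LAP} together give:

\begin{thm}\label{thm:low}
Let $g$ be any QAC metric satisfying \eqref{eq:dim}. For each $\ep>0$ there is $\delta>0$ such that \eqref{eq:Mourre} holds for $I\subset[0,\delta]$. In particular \eqref{eq:VW} holds, and \eqref{eq:LAP} holds for small $\Lambda$.
\end{thm}

\section{Estimates along the singular strata}\label{sec:strata}
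In this section $g$ is of gradient type, $Y=\nabla f$, and we make the inductive hypothesis that
\begin{equation}\label{eq:ind}
\text{no fiber }(Z,g_Z)\text{ has an }L^2\text{ eigenfunction.}
\end{equation}

\begin{lemma}\label{lemma:Liouville}
On a QAC manifold without $L^2$ eigenfunctions, a solution of $(\Delta-\mu)\phi=0$ with $\mu\in\RR$ and $w^{-1}\phi,\,d\phi\in L^2$ vanishes.
\end{lemma}

\begin{proof}
Let $\chi_L=\chi(r/L)$, with $\chi\in\CI_c(\RR)$ equal to $1$ near $0$. As $|d\chi_L|\lesssim w^{-1}$, we have $\mu\|\chi_L\phi\|^2=\|\chi_Ld\phi\|^2+o(1)$. If $\mu>0$, then $\phi\in L^2$. If $\mu\leq0$, then $\phi$ is constant, and it vanishes since $w^{-1}\notin L^2$.
\end{proof}

\begin{lemma}\label{lemma:model}
Let $K$ be a compact subset of a fiber $Z$, and let $\lambda,\ep>0$. There are a compact domain $K'\supset K$ in $Z$ and $C>0$ such that, for $\phi\in H^2(\RR^m\times K')$,
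$$
\|\phi\|_{L^2(\RR^m\times K)}\leq\ep\big(\|d_Z\phi\|+\|w^{-1}\phi\|\big)+C\|(\Delta_{\hat g}-\lambda)\phi\|,
$$
the norms on the right being taken over $\RR^m\times K'$.
\end{lemma}

\begin{proof}
By the Fourier transform in $\eta$, it suffices to prove the corresponding estimate on $Z$ for $\Delta_Z-\mu$, uniformly in $\mu\leq\lambda$. If it fails, there are $\mu_j$, and $\phi_j$ defined on an exhaustion of $Z$, with $\|\phi_j\|_{L^2(K)}=1$, $\|d\phi_j\|+\|w^{-1}\phi_j\|\leq1/\ep$ and $\|(\Delta_Z-\mu_j)\phi_j\|\to0$. A subsequence converges in $L^2_{\mathrm{loc}}$ to some $\phi\neq0$. Since $\mu_j\phi_j$ is bounded in $H^{-1}_{\mathrm{loc}}$, the $\mu_j$ are bounded. Then $\phi$ contradicts Lemma~\ref{lemma:Liouville}.
\end{proof}

Let $d^\perp\phi$ be the component of $d\phi$ orthogonal to $df$, with $d^\perp\phi=d\phi$ where $df=0$.

\begin{prop}\label{prop:escape}
Let $\lambda>0$. Suppose that $\phi_j\to0$ in $L^2_{\mathrm{loc}}(M)$ and
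$$
\|w^{-1}\phi_j\|+\|d^\perp\phi_j\|\leq C,\qquad \|w^{-1}(\Delta-\lambda)\phi_j\|\to0.
$$
Then $\|\phi_j\|_{H^1(\{w\leq R\})}\to0$ for every $R$.
\end{prop}

\begin{proof}
Put $\cN\phi=|d^\perp\phi|+w^{-1}\sum_{k\leq2}|\nabla^k\phi|$. By elliptic regularity on unit balls, $\|\cN\phi_j\|$ is bounded. Let $\mathsf m$ be a weak limit point of the measures $w^{-2}|\phi_j|^2dg$ on the compact space $X$. It vanishes on $M$. We shall show that
\begin{equation}\label{eq:nomass}
\mathsf m(\pa_aX\cap\{r_a\leq R\})=0
\end{equation}
for all $R$ and all non-maximal $a$. These sets cover the complement in $\pa X$ of the maximal faces. It follows that $\phi_j\to0$ in $L^2(\{w\leq R\})$ for all $R$, and then in $H^1$ by elliptic regularity.

Fix $a$, $R$ and $\ep>0$. For $\sigma\in S_a$, apply Lemma~\ref{lemma:model} to $K=\pi_a^{-1}(\sigma)\cap\{r_a\leq3R\}$, one component of the fiber at a time. Let $O\times K'$ be the corresponding part of a product neighborhood in $X$. Given $\kappa>0$, we can shrink $O$ so that $g$ is $\kappa$-close to $\hat g$ in $C^1$ there. Since $df/|df|$ freezes to a covector on $\RR^m$, we may also assume that $|d_Z\phi|\leq2|d^\perp\phi|+\kappa|d\phi|$. The weight $w$ is bounded on $O\times K'$. For $\kappa$ small, the lemma therefore gives
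\begin{equation}\label{eq:local}
\begin{split}
\|\theta\phi\|_{L^2(O\times K)}\leq{}& C_0\ep\|\theta\cN\phi\|+C_\sigma\|w^{-1}(\Delta-\lambda)\phi\|\\
&+C_\sigma\sup\big(|d\theta|+|\nabla^2\theta|\big)\,\|\cN\phi\|,
\end{split}
\end{equation}
for cutoffs $0\leq\theta\leq1$ whose restriction to $O\times K'$ has compact support. Here $C_0$ is independent of $\sigma$ and $\ep$.

Extend $\pi_a$ to a collar. By compactness of $S_a$, there is a finite partition $\sum\chi_i^2=1$ on $S_a$ so fine that, for all small $\tau>0$, each of the functions
$$
\theta_i=(\chi_i\circ\pi_a)\,\chi(-\tau\log x_a)
$$
is admissible in one of the estimates \eqref{eq:local}, and its support meets $\{r_a<2R\}$ only within the corresponding $O\times K$. Here $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The derivatives of $\chi_i\circ\pi_a$ are $O(x_a)$, because $\Vf$ is tangent to the fibers. Hence $|d\theta_i|+|\nabla^2\theta_i|=O(\tau)$. Square \eqref{eq:local}, sum over $i$, and let $j\to\infty$ and then $\tau\to0$. Since $\sum\theta_i^2\leq1$, with equality near $\pa_aX$, the left side of \eqref{eq:nomass} is at most $3C_0^2\ep^2\sup_j\|\cN\phi_j\|^2$. As $\ep$ is arbitrary, it vanishes.
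\end{proof}

\begin{cor}\label{cor:escape}
For $\lambda,\ep>0$ there is $C$ such that, for $u\in H^2(M)$,
$$
\|Qu\|\leq\ep\|u\|+C\|(\Delta-\lambda)u\|+C\|r^{-1}u\|.
$$
\end{cor}

\begin{proof}
Otherwise there is a sequence with $\|Qu_j\|=1$ which is bounded in $H^2$ and satisfies the hypotheses of Proposition~\ref{prop:escape}. Then $\limsup\|Qu_j\|\lesssim R^{-1}$ for every $R$, a contradiction.
\end{proof}

\section{Absence of eigenvalues}\label{sec:eig}
We keep the assumptions of Section~\ref{sec:strata}, and put $\rho=\sqrt{2f}\simeq r$. Let $u\in L^2(M)$ be real, with $\Delta u=\lambda u$. Zero is not an eigenvalue, so we take $\lambda>0$. The first step follows \cite{FH}.

\begin{lemma}\label{lemma:FH}
For every $\alpha>0$, $e^{\alpha\rho}u\in L^2(M)$.
\end{lemma}

\begin{proof}
Suppose that $\alpha_0=\sup\{\alpha\geq0:e^{\alpha\rho}u\in L^2\}$ is finite, and let $\mu=\lambda+\alpha_0^2$. For $0<\beta<1$ and $L\geq1$ set
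$$
\alpha=\max(0,\alpha_0-\beta/2),\qquad \varphi=\alpha\rho+\frac{\beta\rho}{1+\rho/L},\qquad v=\frac{e^\varphi u}{\|e^\varphi u\|}.
$$
By elliptic regularity $v$ is bounded in $H^2$, uniformly in $\beta$ and $L$. Since $\alpha+\beta>\alpha_0$, we have $v\to0$ in $H^1_{\mathrm{loc}}$ as $L\to\infty$. Write $\nabla\varphi=\gamma Y$, so $\gamma=\varphi'(\rho)/\rho>0$. Then
\begin{equation}\label{eq:conj}
(\Delta-\lambda-|d\varphi|^2)v=-(2\gamma D+Y\gamma)v.
\end{equation}
Pairing with $2Dv$ gives
\begin{equation}\label{eq:virial}
\ang{i[\Delta,A]v,v}+4\|\gamma^{1/2}Dv\|^2=\ang{(Y^2\gamma-Y|d\varphi|^2)v,v}.
\end{equation}
If $\alpha>0$ this is legitimate because $v$ decays exponentially. If $\alpha=0$, then $\gamma=O(\rho^{-3})$ for fixed $L$, and one replaces $Y$ by $\chi(\rho/T)Y$ in the multiplier and lets $T\to\infty$.

We have $Y\rho=\rho+q/\rho$ and $|d\rho|^2=1+q/\rho^2$. By Lemma~\ref{lemma:eikonal}, uniformly in $\beta$ and $L$,
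$$
\gamma+|Y\gamma|+|Y^2\gamma|\lesssim\rho^{-1},\qquad
\big||d\varphi|^2-\alpha_0^2\big|+\big|Y|d\varphi|^2\big|\lesssim\beta+\rho^{-1}.
$$
So $\gamma^{1/2}Dv$ is bounded in $L^2$ by \eqref{eq:virial}, and hence $\|\gamma Dv\|\to0$ as $L\to\infty$. Now \eqref{eq:conj} and \eqref{eq:virial} give
$$
\limsup_{L\to\infty}\|(\Delta-\mu)v\|\leq C\beta,\qquad
\limsup_{L\to\infty}\ang{i[\Delta,A]v,v}\leq C\beta.
$$
On the other hand, \eqref{eq:commerr} and Corollary~\ref{cor:escape}, applied at the energy $\mu$, give
$$
\liminf_{L\to\infty}\ang{\tfrac i2[\Delta,A]v,v}\geq\mu-C\ep-C_\ep\beta.
$$
Choosing first $\ep$ and then $\beta$ small, we reach a contradiction.
\end{proof}

To conclude that $u=0$ we need an estimate which is uniform as $\alpha\to\infty$. The weight $\rho$ will not do. Along the strata its Hessian may have negative eigenvalues of size $r^{-1}$, since $f_Z$ need not be convex. We shall remove the potentials $f_Z$ from $f$ in slowly widening tubes. In this construction $a,b,c$ denote non-maximal faces.

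Fix $\delta>0$ so small that the sets $O_a=\{x_a<\delta\}$ lie in collars, and that incomparable faces, maximal or not, have disjoint such neighborhoods. Normalize the potentials $f_Z$ on the fibers of $\pi_a$ by prescribing a large value for their means with respect to $\chi(r_a/R)\,dg_Z$, with $R$ large and fixed. They then form a function $f_a\simeq r_a^2$ on $\pa_aX\cap\{r_a<\infty\}$. This function is the fiberwise primitive of a form whose coefficients, in ordinary coordinates on $\pa_aX$, are smooth multiples of a power of $r_a$. So it is smooth, and its derivatives are bounded by powers of $r_a$.

Extend $f_a$ to $O_a$ as a constant along the lines of a collar tangent to the other faces. On each model, $|df_Z|\lesssim r_a$ and $|\nabla^2f_Z|\lesssim1$ uniformly, while $\nabla^2(f-f_a)$ freezes to the parallel tensor $|d\eta|^2$. Also $d\rho=df/|df|+O(r^{-1})$ near $\pa X$, and $df/|df|$ freezes to a unit covector on $\RR^m$. The mean value theorem in $x_a$ thus provides $N\geq2$ such that on $O_a$, with $E_a=x_ar_a^N$,
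\begin{equation}\label{eq:fa}
\begin{gathered}
f_a\simeq r_a^2,\qquad |df_a|\lesssim r_a+E_a,\qquad|\nabla^2f_a|\lesssim1+E_a,\\
\nabla^2(f-f_a)\geq d\rho\otimes d\rho-CE_a\,g,\qquad|\nabla^3(f-f_a)|\lesssim E_a.
\end{gathered}
\end{equation}

Choose exponents $0<\sigma_a\leq1/(N+2)$ with $(N+2)\sigma_b\leq\sigma_a$ whenever $a<b$. Let $\sigma$ be the least of them, or $1/4$ if there are none. Take $0\leq\chi\in\CI_c((1,2))$ with integral $1$, and define
$$
G(t,L)=\int\max\Big(0,\max_a(\theta_aL_a-t_a)\Big)\prod_a\chi(\theta_a)\,d\theta_a .
$$
For large $r$ we set
$$
F=f+G(t,L),\qquad t_a=f_a,\quad L_a=f^{\sigma_a}\simeq r^{2\sigma_a},
$$
where the entry indexed by $a$ is omitted outside $O_a$. Call an entry \emph{active} at a point if it attains the maximum for some $\theta$ with all $\theta_a\in[1,2]$.

Consider a point lying in exactly the sets $O_{a_1},\dots,O_{a_k}$, with $a_1<\dots<a_k$. Put $r_{a_0}=r$ and $\sigma_{a_0}=1$. Then $x_{a_i}\simeq r_{a_i}/r_{a_{i-1}}$ and $r_{a_k}\simeq w$. If $a_i$ is active, comparison with the entry $0$ gives $r_{a_i}\lesssim r^{\sigma_{a_i}}$. We also have $r_{a_{i-1}}\gtrsim r^{\sigma_{a_{i-1}}}$, by comparison with the entry $a_{i-1}$ if $i>1$. Therefore
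\begin{equation}\label{eq:active}
r_a\lesssim L_a^{1/2}\quad\text{and}\quad E_a\lesssim r^{-\sigma}\qquad\text{if $a$ is active.}
\end{equation}
In particular $a$ is inactive where $x_a\geq\delta/2$, so $F$ is $\CI$ for large $r$. If the entry $0$ is active, then $w\simeq r_{a_k}\gtrsim r^\sigma$. By \eqref{eq:B} we then have $\nabla^2f\geq d\rho\otimes d\rho-Cr^{-\sigma}g$ and $|\nabla^3f|\lesssim r^{-\sigma}$.

The function $G$ is convex in $(t,L)$ and has bounded first derivatives. The numbers $p_a=-\pa G/\pa t_a$ and $p_0=1-\sum p_a$ are nonnegative and vanish for inactive entries. All derivatives of $G$ involving an inactive index vanish too. After the substitution $s_a=\theta_aL_a-t_a$, further derivatives of $dG$ fall on the densities, and each derivative in $t_b$ or $L_b$ costs a factor $O(L_b^{-1})$. Let a subscript $a$ denote a derivative in $t_a$ or $L_a$. By symmetry in the indices,
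$$
|G_{ab}|\lesssim(L_aL_b)^{-1/2},\qquad|G_{abc}|\lesssim(L_aL_bL_c)^{-2/3}.
$$
For active $a$ we have $|df_a|+|dL_a|\lesssim L_a^{1/2}$, $|\nabla^2f_a|\lesssim1$, and $|\nabla^2L_a|+|\nabla^3L_a|\lesssim r^{-1}$. The chain rule gives
\begin{align*}
\nabla^2F&=p_0\nabla^2f+\sum p_a\nabla^2(f-f_a)+G''\big(d(t,L),d(t,L)\big)+O(r^{-1}),\\
\nabla^3F&=p_0\nabla^3f+\sum p_a\nabla^3(f-f_a)+O(r^{-\sigma}),
\end{align*}
where the term containing $G''$ is bounded and nonnegative. By \eqref{eq:fa} and \eqref{eq:active}, $\nabla^2F$ is bounded, $\nabla^2F\geq d\rho\otimes d\rho-Cr^{-\sigma}g$, and $|\nabla^3F|\lesssim r^{-\sigma}$.

Let $\tilde\rho=\sqrt{2F}$. Since $F=f+O(r^{1/2})$ and $dF=df+O(r^{1/4})$, we have $d\tilde\rho=d\rho+O(r^{-3/4})$. Using $\tilde\rho\,\nabla^2\tilde\rho=\nabla^2F-d\tilde\rho\otimes d\tilde\rho$, we arrive at:

\begin{prop}\label{prop:convex}
There are $0<\sigma\leq1/4$ and a $\CI$ function $\tilde\rho\simeq r$, defined for large $r$, such that $|d\tilde\rho|\to1$ at infinity and
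$$
\nabla^2\tilde\rho\geq-Cr^{-1-\sigma}g,\qquad|\nabla^2\tilde\rho|\lesssim r^{-1},\qquad|\nabla^3\tilde\rho|\lesssim r^{-1-\sigma}.
$$
\end{prop}

We return to the eigenfunction. Let $\psi\in\CI(M)$ equal $\tilde\rho-\tilde\rho^{1-\sigma/2}$ for large $r$. Then $|d\psi|\to1$, $|\nabla^3\psi|\lesssim r^{-1-\sigma}$, and for some $c>0$,
$$
\nabla^2\psi\geq c\,r^{-1-\sigma/2}d\psi\otimes d\psi-Cr^{-1-\sigma}g.
$$
For $\alpha\geq1$, the function $v=e^{\alpha\psi}u$ lies in $H^2$ by Lemma~\ref{lemma:FH}. With $D_\psi=\nabla\psi+\frac12\dv\nabla\psi$, it solves
$$
(\Delta-\lambda-\alpha^2|d\psi|^2)v=-2\alpha D_\psi v.
$$
Pairing with $2D_\psi v$ and using \eqref{eq:comm} for the field $\nabla\psi$, we find
$$
\int\Big(2\nabla^2\psi(dv,dv)+v\,\ang{dv,d\dv\nabla\psi}+2\alpha^2\nabla^2\psi(d\psi,d\psi)\,v^2\Big)\,dg\leq0.
$$
Pairing instead with $r^{-1-\sigma}v$ gives $\int r^{-1-\sigma}|dv|^2\lesssim\alpha^2\int r^{-1-\sigma}v^2$. Together these yield
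$$
\int r^{-1-\sigma/2}e^{2\alpha\psi}u^2\,dg\leq C\int r^{-1-\sigma}e^{2\alpha\psi}u^2\,dg,
$$
with $C$ independent of $\alpha$. Outside a fixed compact set $K$, the right side is absorbed by the left. Letting $\alpha\to\infty$ shows that $u=0$ where $\psi>\max_K\psi$. By unique continuation, $u=0$.

The fibers are of gradient type and of lower dimension, so induction on the dimension removes the hypothesis \eqref{eq:ind}. We can now state the spectral theorem.

\begin{thm}\label{thm:main}
Let $g$ be a QAC metric of gradient type satisfying \eqref{eq:dim}. Then $\Delta$ has no eigenvalues. For all $\Lambda,\ep>0$ there is $\delta>0$ such that \eqref{eq:Mourre} holds for every interval $I\subset[0,\Lambda]$ of length at most $\delta$. The estimate \eqref{eq:LAP} holds for every $\Lambda$, and the spectrum of $\Delta$ is purely absolutely continuous.
\end{thm}

\begin{proof}
Only the absence of eigenvalues has been shown so far. The operator $r^{-1}\chi_I(\Delta)$ is compact for bounded $I$. As there are no eigenvalues, its norm tends to zero when $I$ shrinks to a point. By Corollary~\ref{cor:escape} and \eqref{eq:commerr}, every $\lambda>0$ has a neighborhood $I$ on which \eqref{eq:Mourre} holds. Theorem~\ref{thm:low} gives the same at $\lambda=0$, and we take for $\delta$ a Lebesgue number of this cover of $[0,\Lambda]$. Proposition~\ref{prop:LAP} gives \eqref{eq:LAP}, and Stone's formula gives absolute continuity.
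\end{proof}

\section{Ricci-flat metrics}\label{sec:Ricci}
We now show that the Einstein equation forces the gradient condition.

\begin{thm}\label{thm:Ricci}
Every exact Ricci-flat QAC metric satisfying \eqref{eq:dim} is of gradient type. Any $f$ whose gradient is a dilation field is a potential.
\end{thm}

\begin{proof}
Each fiber $Z$ is exact and Ricci-flat. By induction on the dimension, it suffices to show that in \eqref{eq:Yhat} the $W^\alpha$ are constant and $Y_Z$ is a gradient.

On a Ricci-flat manifold, any vector field satisfies $\dv B-d\operatorname{tr}B=-\frac12d^*dY^\flat$. For $Y=\nabla f$ the left side therefore vanishes. Freezing it and using the identity on the model gives $d^*d\hat Y^\flat=0$. Thus the functions $W^\alpha$ and the two-form $\omega=dY_Z^\flat$ are harmonic on $Z$.

We work on $Z$ from now on, with $\nu=\dim Z$. By Li and Yau \cite{LY}, its heat kernel has two-sided Gaussian bounds, with balls of volume $\simeq R^\nu$. So $e^{-t\Delta}h\to0$ pointwise as $t\to\infty$ if $h\geq0$ and the means of $h$ over balls of radius $R$ about a fixed point tend to $0$. This applies to $h=w^{-2}$, whose means are $O(R^{-2})$ by Proposition~\ref{prop:Hardy} applied to a cutoff.

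The $dW^\alpha$ are, up to a constant factor, the mixed components of $\hat B$, so $|dW^\alpha|\lesssim w^{-1}$. By Bochner's formula $|dW^\alpha|^2$ is subharmonic. Hence $|dW^\alpha|^2\leq e^{-t\Delta}|dW^\alpha|^2\to0$, and $W^\alpha$ is constant.

Next let $b$ be any primitive of $\omega$ which grows at most polynomially, together with its derivatives. Let $b_t$ be its evolution under the heat flow on forms. By uniqueness of polynomially growing solutions, $db_t=\omega$. Bochner's formula gives $(\pa_t+\Delta)|b_t|^2=-2|\nabla b_t|^2\leq-|\omega|^2$, and so
\begin{equation}\label{eq:heat}
\int_0^te^{-s\Delta}|\omega|^2\,ds\leq e^{-t\Delta}|b|^2.
\end{equation}

We use this inequality twice. Since $Z$ is exact, it has a dilation field $Y'$ which is a gradient. Then $b=(Y_Z-Y')^\flat$ is a primitive of $\omega$, and it is smooth, hence bounded. By \eqref{eq:heat} and the lower bound on the heat kernel, $\int r^{2-\nu}|\omega|^2\,dg_Z<\infty$. So the means of $r^2|\omega|^2$ tend to zero. Now take the primitive
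$$
b'=b-d(\iota_{Y'}b)=(b-\cL_{Y'}b)+\iota_{Y'}\omega.
$$
By \eqref{eq:Lie}, $|b'|\lesssim w^{-1}+r|\omega|$, so $e^{-t\Delta}|b'|^2\to0$. Thus \eqref{eq:heat} gives $\omega=0$.

Finally, a complete manifold with nonnegative Ricci curvature and Euclidean volume growth has finite fundamental group \cite{Anderson}. The closed form $Y_Z^\flat$ is therefore exact.
\end{proof}

\begin{cor}
The metric of a Nakajima quiver variety of positive dimension, with properly generic parameter in the sense of \cite{DR}, satisfies \eqref{eq:dim} and is of gradient type.
\end{cor}

\begin{proof}
Dimakis and Rochon \cite[\S4, Corollary~4.7]{DR} show that this hyperk\"ahler metric is a smooth QAC metric whose models are products, and that the fibers are again such quiver varieties. All dimensions are thus multiples of four. By induction, it remains to find a dilation field which is a gradient.

In their construction, the level set $\mathcal M$ of the moment map is a QAC submanifold of a QAC compactification of a Euclidean space, and $M$ is its quotient by a free action of a compact group. The Euler field $\mathcal E=\nabla|x|^2/2$ is a dilation field of the ambient space. If $Y'$ is a dilation field of $\mathcal M$, then $\mathcal E-Y'$ is a smooth QAC field along $\mathcal M$, and so is its orthogonal projection to $T\mathcal M$. Hence the gradient of $|x|^2/2$ on $\mathcal M$ is a dilation field. It is invariant and horizontal, so it descends to a gradient dilation field on $M$.
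\end{proof}

\section{Asymptotic completeness and energy decay for the wave equation}\label{sec:wave}
Let $g$ be of gradient type. For $t\geq1$ define an operator from functions to one-forms by
$$
J=J_t=df+2it\,d=2it\,e^{if/2t}\,d\,e^{-if/2t}.
$$
Proposition~\ref{prop:Hardy} gives
\begin{equation}\label{eq:JHardy}
t\|w^{-1}u\|\lesssim\|J_tu\|.
\end{equation}
Let $\cD$ be the span of the functions $\psi(\Delta)h$, with $\psi\in\CI_c((0,\infty))$ and $h\in\CI_c(M)$. It is dense in $L^2$, and invariant under $e^{-it\Delta}$ and $\Delta^{\pm1/2}$. By finite propagation speed, its elements and their derivatives decay faster than any power of $r$.

\begin{lemma}\label{lemma:J}
Given $\lambda,R,\ep>0$, there is $C$ such that for $t\geq C$ and $u\in\cD$,
$$
t\|u\|_{H^1(\{w\leq R\})}\leq\ep\|J_tu\|+C\|J_t(\Delta-\lambda)u\|.
$$
\end{lemma}

\begin{proof}
Otherwise there are $t_j\to\infty$ and $u_j$ for which the left side equals $1$, $\|J_{t_j}u_j\|\leq1/\ep$, and $\|J_{t_j}(\Delta-\lambda)u_j\|\to0$. Put $\phi_j=2t_ju_j$, so that
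$$
d\phi_j=-iJ_{t_j}u_j+\frac i{2t_j}\phi_j\,df.
$$
Then $d^\perp\phi_j$ is bounded in $L^2$. By \eqref{eq:JHardy}, so is $w^{-1}\phi_j$, and $\|w^{-1}(\Delta-\lambda)\phi_j\|\to0$. The sequence is bounded in $H^1_{\mathrm{loc}}$, and any local limit solves $(\Delta-\lambda)\phi=0$ with $w^{-1}\phi,\,d\phi\in L^2$. Such a limit vanishes by Theorem~\ref{thm:main} and Lemma~\ref{lemma:Liouville}. Proposition~\ref{prop:escape} now contradicts the normalization.
\end{proof}

\begin{prop}\label{prop:pseudo}
Let $u_0\in\cD$ and $u(t)=e^{-it\Delta}u_0$. For every $\ep>0$ and $t\geq1$,
$$
\|J_tu(t)\|\leq Ct^\ep,\qquad\|w^{-1}u(t)\|\leq Ct^{-1+\ep},
$$
where $C$ depends on $\ep$ and $u_0$.
\end{prop}

\begin{proof}
Let $\Delta_1$ be the Hodge Laplacian on one-forms. We have $\Delta_1d=d\Delta$ and
\begin{equation}\label{eq:Hodge}
\Delta_1(u\,df)-(\Delta u)\,df=u\,d\Delta f-2B\,du.
\end{equation}
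It follows that
$$
(i\pa_t-\Delta_1)Ju=\cS u,\qquad\cS u=2(B-g)\,du-u\,d\Delta f.
$$
On $\{w>R\}$ we write $2it\,du=Ju-u\,df$. Since $(B-g)df$ is bounded, by Lemma~\ref{lemma:eikonal}, the estimates \eqref{eq:B} and \eqref{eq:JHardy} give
\begin{equation}\label{eq:growth}
t\frac d{dt}\|Ju\|\leq t\|\cS u\|\leq C_1\Big(t\|u\|_{H^1(\{w\leq R\})}+R^{-1}\|Ju\|+\|u\|\Big),
\end{equation}
with $C_1$ independent of $R$.

By \eqref{eq:Hodge} and Duhamel's formula, $df\,e^{is\Delta}-e^{is\Delta_1}df$ is $O(|s|)$ from $H^1$ to $L^2$. So for $\chi\in\CI_c(\RR)$, the operator $J\chi(\Delta)-\chi(\Delta_1)J$, which does not depend on $t$, is bounded from $H^1$ to $L^2$. Suppose that $u_0$ has spectral support within distance $\delta$ of $\lambda>0$. Choosing $\chi(x)=x-\lambda$ on that support, with $|\chi|\leq2\delta$, we get
$$
\|J(\Delta-\lambda)u\|\leq2\delta\|Ju\|+C.
$$
Insert this into Lemma~\ref{lemma:J}, and the result into \eqref{eq:growth}. Taking first $R$ large and then $\delta$ small, depending on $\lambda$ and $\ep$, we obtain $t\frac d{dt}\|Ju\|\leq\ep\|Ju\|+C$ for large $t$. Hence $\|Ju\|\lesssim t^\ep$. A finite partition of unity in the spectral variable gives this for all $u_0\in\cD$. The second bound follows from \eqref{eq:JHardy}.
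\end{proof}

We now describe the free motion. Since $Yw=w+O(1)$, there is $R_0$ such that $w\simeq e^s$ along every forward orbit of $\Phi_s$ starting in $\{w>R_0\}$. Let $M_{\mathrm{reg}}$ be the union of the orbits meeting this set. It is open, and its complement is an invariant subset of $\{w\leq R_0\}$.

The metrics $g_t=t^{-2}\Phi_{\log t}^*g$ satisfy $t\pa_tg_t=2t^{-2}\Phi_{\log t}^*(B-g)$. By \eqref{eq:B}, this tensor and all its $g_t$-covariant derivatives are $O(t^{-1})$ on compact subsets of $M_{\mathrm{reg}}$. So $g_t$ converges there in $\CI$ to a metric $g_\infty$, for which $\nabla Y$ is the identity. This is a cone metric with radial function $\rho_\infty=|Y|_{g_\infty}$. The field $wY$ is smooth on $X$, transversal to the maximal faces and tangent to the others, so the link is the union of the interiors of the maximal faces. Thus $(M_{\mathrm{reg}},g_\infty)$ is the regular part of the cone at infinity.

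Define unitary operators
$$
U(t)=e^{if/2t}\,e^{-(\log t)D}\,e^{-i\Gamma_t},\qquad\Gamma_t=\int_1^t\frac{q\circ\Phi_{\log\tau}}{4\tau^2}\,d\tau.
$$
On $\RR^n$ these reduce to the familiar $U(t)\phi=t^{-n/2}e^{i|x|^2/4t}\phi(x/t)$. Since $J^*J=|Y|^2-4tA+4t^2\Delta$, differentiation gives
\begin{equation}\label{eq:U}
i\pa_tU(t)=\Big(\frac At-\frac{|Y|^2}{4t^2}\Big)U(t)=\Big(\Delta-\frac{J^*J}{4t^2}\Big)U(t).
\end{equation}

\begin{thm}\label{thm:AC}
Let $g$ be a QAC metric of gradient type satisfying \eqref{eq:dim}. There is a unitary map $\Omega:L^2(M)\to L^2(M_{\mathrm{reg}},dg)$ such that
$$
\lim_{t\to+\infty}\|e^{-it\Delta}u_0-U(t)\Omega u_0\|=0\qquad\text{for all }u_0\in L^2(M).
$$
Moreover, $\Omega\Delta\Omega^*$ is multiplication by $\rho_\infty^2/4$.
\end{thm}

\begin{proof}
Let $u_0\in\cD$ and $u(t)=e^{-it\Delta}u_0$. For $1\leq T\leq t\leq2T$ put
$$
\tilde u(t)=U(t)U(T)^*u(T)=e^{if/2t}e^{-\log(t/T)D}e^{-i\tilde\Gamma}e^{-if/2T}u(T),
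$$
where $\tilde\Gamma=\int_T^tq\circ\Phi_{\log(\tau/T)}\,d\tau/(4\tau^2)$. As $dq$ is bounded, $|d\tilde\Gamma|\lesssim T^{-1}$. We saw in Section~\ref{sec:low} that $\|d\,e^{sD}v\|\lesssim\|dv\|$ for bounded $s$. Hence $\|J_t\tilde u(t)\|\lesssim\|J_Tu(T)\|+\|u_0\|\lesssim T^\ep$. By \eqref{eq:U} and Proposition~\ref{prop:pseudo},
$$
\|U(t)^*u(t)-U(T)^*u(T)\|^2\leq\int_T^t\frac{\|Ju\|\,\|J\tilde u\|}{2\tau^2}\,d\tau\lesssim T^{-1+2\ep}.
$$
Summing over dyadic $T$ shows that $\Omega u_0=\lim U(t)^*u(t)$ exists. By density the limit exists on all of $L^2(M)$, and $\Omega$ is an isometry. The operators $U(t)$ commute with the indicator function of $M\setminus M_{\mathrm{reg}}$, and on this set $u(t)\to0$ in $L^2$ by Proposition~\ref{prop:pseudo}. So $\Omega$ maps into $L^2(M_{\mathrm{reg}})$.

Conversely, let $\phi\in\CI_c(M_{\mathrm{reg}})$. Because $dq$ is smooth, the functions $\tau^{-1}q\circ\Phi_{\log\tau}$ are bounded in $\CI$ on the support of $\phi$. So $\Gamma_t=O(\log t)$ there, with all derivatives. Together with the convergence of $g_t$, this gives, for large $t$,
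$$
\|JU(t)\phi\|\lesssim\log t,\qquad\|J^*JU(t)\phi\|\lesssim(\log t)^2.
$$
By \eqref{eq:U}, $e^{it\Delta}U(t)\phi$ converges, and $\Omega$ maps its limit to $\phi$. Hence $\Omega$ is onto. The same bounds give $\|(\Delta-|Y|^2/4t^2)U(t)\phi\|\to0$. Since $\Delta$ is closed, $\Delta\Omega^*\phi=\Omega^*(\rho_\infty^2\phi/4)$. These $\phi$ form a core for the multiplication operator, which proves the last claim.
\end{proof}

We finish with the wave equation. On a scattering manifold $w=r$, and the following is the usual decay of local energy. In general it says that the energy also leaves every tube of fixed width about the singular strata.

\begin{thm}\label{thm:wave}
Let $g$ be a QAC metric of gradient type satisfying \eqref{eq:dim}, and let $\dot H^1$ be the completion of $\CI_c(M)$ in the norm $\|du\|$. If $(\pa_t^2+\Delta)u=0$, with initial data in $\dot H^1\times L^2$, then
$$
\|w^{-1}\pa_tu(t)\|+\|w^{-1}du(t)\|\to0\qquad\text{as }t\to\pm\infty.
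$$
\end{thm}

\begin{proof}
Let $u_0\in\cD$, and let $E$ be the spectral measure of $\Delta$. By Proposition~\ref{prop:pseudo} and complex conjugation, $t\mapsto w^{-1}e^{-it\Delta}u_0$ lies in $L^2(\RR;L^2(M))$. By Plancherel's theorem, $w^{-1}dE(\lambda)u_0$ has an $L^2(M)$-valued density which is square integrable. It has compact support in $(0,\infty)$, so it is integrable. The Riemann--Lebesgue lemma in the variable $\sqrt\lambda$ gives $\|w^{-1}e^{\pm it\sqrt\Delta}u_0\|\to0$.

For data in $\cD\times\cD$, it follows that $w^{-1}u$, $w^{-1}\pa_tu$ and $w^{-1}\Delta u$ tend to zero in $L^2$. By elliptic regularity, so does $w^{-1}du$. Such data are dense in $\dot H^1\times L^2$, and conservation of energy gives the general case.
\end{proof}

\end{document}
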